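\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unitary representations with Gelfand-Tsetlin bases]{Lattice paths and the classification of unitary representations of $U(p,q)$ with Gelfand-Tsetlin bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible unitary representations of the universal covering group of $U(p,q)$ that have a Gelfand-Tsetlin basis of $K$-finite vectors. They are exactly those whose restriction to the subgroup covering $U(p,q-1)$ is algebraically discretely decomposable. The result holds for all $p$ and $q$ and all infinitesimal characters. For each of these representations we give an orthonormal basis indexed by non-intersecting paths, the matrix elements of the generators, and the branching law. The proof combines positivity with the Drinfeld relations of the Yangian.
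\end{abstract}

\maketitle

\section{Introduction}

Every irreducible representation of the compact group $U(n)$ has an orthonormal basis in which the generators of $\gl_n$ act by closed formulas, \cite{GT}. This basis consists of eigenvectors of the \emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U(\gl_n)$, which is generated by the centers of $U(\gl_1)\subset\dots\subset U(\gl_n)$. Some unitary representations of the noncompact groups $U(p,q)$ have a basis of the same kind, and others do not.

Fix $p,q\ge1$ and $n=p+q$. Put $\varepsilon_i=1$ for $i\le p$, $\varepsilon_i=-1$ for $i>p$, and $\eta_k=\varepsilon_k\varepsilon_{k+1}$. By a \emph{unitary module} we mean a $\gl_n$-module which is locally finite over $\gl_p\oplus\gl_q$ and has a positive definite Hermitian form with $E_{ij}^*=\varepsilon_i\varepsilon_jE_{ji}$. By \cite{HC}, the irreducible unitary modules correspond bijectively to the irreducible unitary representations of the universal covering group of $U(p,q)$. A \emph{Gelfand-Tsetlin basis} of a module is a basis of eigenvectors of $\Gamma$. A unitary module is \emph{$\gl_p$-admissible} if all its $\gl_p$-multiplicities are finite.

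Let $a_k(u)$ be the polynomial with coefficients in the center of $U(\gl_k)$ that acts on a $\gl_k$-module of highest weight $\lambda$ by $\prod_{i=1}^k(u-\lambda_i+i-\frac{k+1}{2})$, and let $a_0=1$. We identify a character of $\Gamma$ with a \emph{tableau} $L$, whose $k$-th row is the multiset of roots of $a_k(u)$. Set
\begin{equation}\label{psi}
\psi_k(u)=\frac{a_{k+1}(u)\,a_{k-1}(u)}{a_k(u-\half)\,a_k(u+\half)},\qquad 1\le k<n,
\end{equation}
and write $\psi_k^L$ for its value at $L$. A \emph{site} is a pair $\sigma=(k,v)$ with $1\le k<n$ and $v\in\R$. The tableau $L+\sigma$ is obtained from $L$ by replacing an entry $v-\half$ of row $k$ by $v+\half$, and $L-\sigma$ by the opposite replacement.

In 1965 Gelfand and Graev \cite{GG} changed the interlacing inequalities of \cite{GT} and obtained discrete series of unitary modules with Gelfand-Tsetlin bases. This raises the question of how far their method extends.

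\medskip
\noindent{\bf Problem.} Find all irreducible unitary modules that have a Gelfand-Tsetlin basis.
\medskip

Several parts of the answer are known. For $q=1$ every irreducible unitary module qualifies, and these modules were classified by Ottoson \cite{Ot} and Kraljevi\'c \cite{Kr}. The unitary highest weight modules were classified in \cite{Ol}, \cite{EHW}, \cite{J}. Molev constructed Gelfand-Tsetlin bases for them \cite{M1}, and determined the unitary members of a family of Enright-Varadarajan modules \cite{M2}. Lee and Loke \cite{LL} used Gelfand-Tsetlin bases to find the unitary constituents of the representations induced from a character of $GL_q(\C)$ and a representation of $U(p-q)$. Each of these works starts from a given family of modules.

The problem also belongs to Kobayashi's theory of discretely decomposable restrictions \cite{Ko}. There the classification is known for the modules $A_{\mathfrak q}(\lambda)$ in the weakly fair range, by Kobayashi and Oshima \cite{KO}. We mention also the description of the unitary dual of the linear groups with $q=2$, \cite{KS}, \cite{WZ}, and the algorithm of \cite{ALTV}, which tests the unitarity of a given representation of a linear group.

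In this paper we solve the problem for all $p$ and $q$. The answer is given in terms of \emph{unitary diagrams} (Definition \ref{def-diagram}). A diagram $D$ lists the intervals over which the entries of row $p$ range and the end points of a family of lattice paths. It is unitary if it has exactly two ``defects'' and satisfies some explicit inequalities. It then determines an explicit set of tableaux $\mathcal T(D)$, see \S\ref{ss-patterns}.

\medskip
\noindent{\bf Main Theorem.} {\it Let $p,q\ge1$.
\begin{itemize}
\item[(i)] For an irreducible unitary module $V$ the following are equivalent: $V$ has a Gelfand-Tsetlin basis; $V$ is a direct sum of irreducible $\gl_{n-1}$-modules; $V$ is $\gl_p$-admissible.
\item[(ii)] For every unitary diagram $D$ there is an irreducible unitary module $V(D)$ with an orthonormal basis $\xi_L$, $L\in\mathcal T(D)$, such that $\Gamma$ acts on $\xi_L$ by $L$ and
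\begin{equation}\label{action}
E_{k,k+1}\,\xi_L=\sum_{v:\ L+(k,v)\in\mathcal T(D)}\bigl|\Res_{v}\psi_k^L\bigr|^{1/2}\,\xi_{L+(k,v)},\qquad E_{k+1,k}=\eta_kE_{k,k+1}^*.
\end{equation}
Its restriction to $\gl_{n-1}$ is multiplicity free, and each irreducible summand is spanned by the $\xi_L$ with a given row $n-1$.
\item[(iii)] The map $D\mapsto V(D)$ is a bijection from the set of unitary diagrams onto the set of isomorphism classes of the modules in {\rm (i)}.
\end{itemize}}
\medskip

The proof uses the Drinfeld generators of the Yangian and the classification of its finite-dimensional tame modules by Nazarov and Tarasov \cite{NT}. The cancellation argument in Theorem \ref{thm-unique} is due to Futorny, Grantcharov and Ramirez \cite{FGR}, who applied it to modules whose tableaux have no repeated entries in a row. Such entries do occur here, and positivity takes the place of their hypothesis. The use of a self-adjoint commutative subalgebra to classify unitary modules is familiar from rational Cherednik algebras, see Griffeth's appendix to \cite{ES}.

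Section 2 shows that a module as in the problem is determined by any one of its tableaux. Section 3 introduces paths and diagrams. We construct the modules $V(D)$ in Section 4, and prove in Section 5 that there are no others.

\section{Unitary Gelfand-Tsetlin modules}

\subsection{Drinfeld generators}
Write $\psi_k(u)=1+\sum_{r\ge0}h_{k,r}u^{-r-1}$. There are elements $x^\pm_{k,r}\in U(\gl_n)$ with $x^+_{k,0}=E_{k,k+1}$ and $x^-_{k,0}=E_{k+1,k}$ which, together with the $h_{k,r}$, satisfy Drinfeld's defining relations of the Yangian $Y(\ssl_n)$. They come from the evaluation homomorphism after an affine change of $u$, see \cite{D} and \cite[\S3.1]{M3}. Let $(c_{kl})$ be the Cartan matrix and $\{X,Y\}=XY+YX$. The relations include
\begin{gather}
[h_{k,0},x^\pm_{l,s}]=\pm c_{kl}x^\pm_{l,s},\qquad
[h_{k,r+1},x^\pm_{l,s}]-[h_{k,r},x^\pm_{l,s+1}]=\pm\tfrac{c_{kl}}2\{h_{k,r},x^\pm_{l,s}\},\label{Y1}\\
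[x^+_{k,r},x^-_{l,s}]=\delta_{kl}h_{k,r+s},\label{Y2}\\
[x^+_{k,1},x^+_{k,0}]=(x^+_{k,0})^2.\label{Y3}
\end{gather}
With $\theta_k=h_{k,1}-\half h_{k,0}^2$, the relations \eqref{Y1} give
\begin{equation}\label{Y4}
[\theta_k,x^\pm_{l,s}]=\pm c_{kl}\,x^\pm_{l,s+1}.
\end{equation}
Directly from \eqref{psi} we have
\begin{equation}\label{shift}
\psi_k^{L+(l,w)}(u)=\frac{u-w+c_{kl}/2}{u-w-c_{kl}/2}\;\psi_k^L(u).
\end{equation}

\subsection{Uniqueness}
Let $V$ be a unitary module on which $\Gamma$ acts locally finitely. The coefficients of the $a_k(u)$ are self-adjoint. Hence $V$ is the orthogonal sum of the eigenspaces $V_L$ of $\Gamma$, and the eigenvalues of $a_k(u)$ are real polynomials. If $V_L\ne0$, we call $L$ a \emph{tableau of $V$}.

\begin{proposition}\label{prop-local}
There are operators $e_\sigma$ and $f_\sigma=\eta_ke_\sigma^*$ on $V$, indexed by the sites $\sigma=(k,v)$, such that $e_\sigma V_L\subset V_{L+\sigma}$, $x^+_{k,r}=\sum_vv^re_{(k,v)}$ and $x^-_{k,r}=\sum_vv^rf_{(k,v)}$. They have the following properties.
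\begin{itemize}
\item[(i)] $[e_\sigma,f_\tau]=0$ for $\sigma\ne\tau$.
\item[(ii)] If $L$ is a tableau of $V$, then the poles of $\psi_k^L$ are real and simple. With $\rho=\eta_k\Res_v\psi_k^L$, we have $e_\sigma^*e_\sigma=\max(-\rho,0)$ and $e_\sigma e_\sigma^*=\max(\rho,0)$ on $V_L$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_s:V_L\to V_{L'}$ be the component of $x^+_{l,s}$. By \eqref{Y4}, $X_s=v^sX_0$, where $2v$ is the difference of the real eigenvalues of $\theta_l$ on $V_{L'}$ and $V_L$. The components $V_{L'}\to V_L$ of $x^-_{l,s}$ satisfy the same equation. Suppose $X_0\neq0$. Then \eqref{Y1} gives $\psi_l^{L'}=\frac{u-v+1}{u-v-1}\psi_l^L$. Since $E_{l,l+1}$ commutes with $a_k(u)$ for $k\ne l$, only row $l$ changes, and therefore $L'=L+(l,v)$. This defines $e_\sigma$ and $f_\sigma$.

The shifts of tableaux by different sites are linearly independent. So the components of \eqref{Y2} that change the tableau give (i). The remaining component gives
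\[
\psi_k^L(u)=1+\sum_v\frac{[e_{(k,v)},f_{(k,v)}]}{u-v}\qquad\text{on }V_L.
\]
Thus the poles are real and simple, and $e_\sigma e_\sigma^*-e_\sigma^*e_\sigma=\rho$ on $V_L$. The component $V_L\to V_{L+2\sigma}$ of \eqref{Y3} reads $e_\sigma^2=0$. Hence the nonnegative operators $e_\sigma e^*_\sigma$ and $e_\sigma^*e_\sigma$ on $V_L$ have product $0$ and difference $\rho$, which proves (ii).
\end{proof}

We call $L\to L+\sigma$ and $L+\sigma\to L$ \emph{moves} of $V$ if $e_\sigma V_L\ne0$. A sequence of moves is \emph{reduced} if no site is used in both directions.

\begin{theorem}\label{thm-unique}
Let $V$ be an irreducible unitary module on which $\Gamma$ acts locally finitely. Then $\dim V_L\le1$ for all $L$, any two tableaux of $V$ are joined by a reduced sequence of moves, and $V$ is determined up to isomorphism by any one of its tableaux.
\end{theorem}

\begin{proof}
Fix a unit vector $\xi\in V_L$. Then $V$ is spanned by the vectors $W\xi$, where $W$ is a word in the $e_\sigma$ and $f_\sigma$. Suppose that $W$ contains both $e_\sigma$ and $f_\sigma$ for some $\sigma$, and choose such a pair of letters at minimal distance. Say they bound a subword $e_\sigma W'f_\sigma$; the other order is similar. The word $W'$ contains no such pair and no letter with index $\sigma$. By Proposition \ref{prop-local}(i), the subword equals $W_f\,e_\sigma f_\sigma W_e$, where $W_f$ and $W_e$ collect the letters $f$ and $e$ of $W'$. By Proposition \ref{prop-local}(ii), in $W\xi$ we may now replace $e_\sigma f_\sigma$ by a scalar that depends only on $L$ and $W$.

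Repeating this, we write $W\xi$ as a multiple of $W''\xi$, where $W''$ contains no such pair. This gives the reduced sequences. If the total shift of $W$ is zero, then $W''$ is empty. Hence $V_L=\C\xi$, and $\langle W\xi,\xi\rangle$ depends only on $L$ and $W$. It follows that $L$ determines the annihilator $\{y\in U(\gl_n):\langle y^*y\xi,\xi\rangle=0\}$ of $\xi$, and so it determines $V$.
\end{proof}

\subsection{Admissibility}
The next statement follows from the associated variety argument of Kobayashi \cite{Ko}.

\begin{proposition}\label{prop-adm}
Let $V$ be an irreducible unitary module in which the center of $U(\gl_{n-1})$ has an eigenvector $\xi$. Then $V$ is $\gl_p$-admissible.
\end{proposition}

\begin{proof}
The associated variety $\mathcal V\subset\gl_n^*\simeq\gl_n$ of $V$ can be computed from any finite-dimensional generating subspace. A subspace stable under $\gl_p\oplus\gl_q$ shows that $\mathcal V$ is stable under $GL_p\times GL_q$ and consists of block matrices $X=\left(\begin{smallmatrix}0&Y\\ Z&0\end{smallmatrix}\right)$. The subspace $\C\xi$ shows that the symbols of the quadratic Casimir elements of $\gl_n$ and $\gl_{n-1}$ vanish on $\mathcal V$. Their difference is $2\tr(ZYE_{qq})$. The conjugates of $E_{qq}$ span $\gl_q$, so $ZY=0$ on $\mathcal V$.

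For the first choice of subspace, $\operatorname{gr}V$ is a finitely generated $\C[Y,Z]$-module. After a twist by a character of $\gl_p$ it is $GL_p$-equivariant. Its isotypic components are finitely generated over $\C[Y,Z]^{GL_p}$. This algebra is generated by the entries of $ZY$, which act nilpotently. So the isotypic components are finite-dimensional.
\end{proof}

\section{Paths and diagrams}

\subsection{Paths}
A \emph{path} is a sequence of numbers $\gamma=(\gamma_0,\dots,\gamma_q)$ with $\gamma_{j+1}-\gamma_j=\pm\half$. It \emph{occupies} $\gamma_j$ at \emph{level} $j$. Its \emph{span} is the pair $(s,t)=(\gamma_0,\gamma_q)$ formed by its \emph{start} and its \emph{end}, and its \emph{class} is $s+\Z$. A path or span is \emph{straight} if $t-s=\pm q/2$, and \emph{bent} otherwise. All paths with span $(s,t)$ lie between the \emph{leftmost} and the \emph{rightmost} one, which for real spans are
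\[
\gamma^-_j=\max\bigl(s-\tfrac j2,\ t-\tfrac{q-j}2\bigr),\qquad \gamma^+_j=\min\bigl(s+\tfrac j2,\ t+\tfrac{q-j}2\bigr).
\]
We write $(s,t)\prec(s',t')$ in each of the following two cases:
\begin{itemize}
\item $s'-s$ and $t'-t$ are positive integers;
\item the spans are real, their classes differ, and $\max(s'-t,\ t'-s)>q/2$.
\end{itemize}
In the second case $\gamma_j<\gamma_j'$ for all $j$ and all paths $\gamma,\gamma'$ with these spans. By a \emph{family} we always mean a set of paths no two of which occupy the same point at the same level.

For $0<j<q$, a path has a \emph{right corner} at $(j,\gamma_j)$ if $\gamma_{j-1}=\gamma_{j+1}=\gamma_j-\half$, and a \emph{left corner} if $\gamma_{j-1}=\gamma_{j+1}=\gamma_j+\half$. For a family $F$ with finitely many bent paths put
\[
\psi_j^F(u)=\prod_{\gamma\in F}\frac{(u-\gamma_j-\half)(u-\gamma_j+\half)}{(u-\gamma_{j-1})(u-\gamma_{j+1})},\qquad 0<j<q.
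\]
A right corner at $(j,c)$ contributes $\chi_c(u)=(u-c-\half)/(u-c+\half)$, a left corner contributes $\chi_c(u)^{-1}$, and all other factors are $1$.

\begin{lemma}\label{lem-paths}
\begin{itemize}
\item[(i)] Let $S$ be a set of spans of one class, totally ordered by $\prec$. Take any path for one span of $S$, the leftmost paths for the smaller spans, and the rightmost paths for the larger ones. Then we obtain a family.
\item[(ii)] The functions $\psi_j^F$ determine the corners and the bent paths of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $\gamma_j^-$ and $\gamma_j^+$ increase strictly along $S$, which gives (i). The $\chi_c$ are multiplicatively independent, so the $\psi_j^F$ determine the corners. From a corner, a path continues in both directions along known straight lines until it meets another corner of $F$ or reaches level $0$ or $q$. A corner met in this way belongs to the same path. This gives (ii).
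\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{NT}}]\label{thm-NT}
Let $W$ be a finite-dimensional irreducible $Y(\ssl_q)$-module on which the generators $h_{j,r}$ are diagonalizable. Then there is a finite set $S$ of bent spans, totally ordered within each class, such that the joint eigenvalues on $W$ of the series $1+\sum_rh_{j,r}u^{-r-1}$ are exactly the tuples $(\psi_j^F)_{0<j<q}$, where $F$ runs over the families with set of spans $S$.
\end{theorem}

In \cite{NT} the module $W$ is described as a tensor product of skew modules whose shifts are pairwise distinct modulo $\Z$. The eigenvalues on a skew module are indexed by trapezoidal Gelfand-Tsetlin patterns and given by \eqref{psi}, and they multiply in tensor products. The vacant positions in the rows of such a pattern form a family $F$, and \eqref{psi} telescopes to $\psi_j^F$. Omitting the straight paths gives the statement above. This language of paths is that of Mukhin and Young \cite{MY}.

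\subsection{Diagrams}
Let $\Lambda\subset\R$ be a coset of $\Z$. Its elements are called \emph{cells}, and those of $\Lambda+\half$ are called \emph{bonds}. A bond $v$ is an \emph{inner bond} of an interval $C\subset\Lambda$ if both $v\pm\half$ lie in $C$.

A \emph{corridor} is a nonempty, possibly infinite, interval $C\subset\Lambda$ together with a set of \emph{ends} $T_C\subset\Lambda+q/2$ such that the following hold.
\begin{itemize}
\item[(C1)] Every inner bond of $C$ is at distance less than $q/2$ from some end, and every end is at distance less than $q/2$ from some inner bond.
\item[(C2)] If $C$ is unbounded in some direction, then $T_C$ contains all elements of $\Lambda+q/2$ that are sufficiently far in that direction. The integer
\[
p_C=\#\{x\in C:|x|\le N\}-\#\{t\in T_C:|t|\le N-q/2\},\qquad N\gg0,
\]
is positive.
\end{itemize}
For instance, a single cell is a corridor with $T_C=\emptyset$ and $p_C=1$. The \emph{first} and \emph{last spans} of a corridor are $(\min C,\min T_C)$ and $(\max C,\max T_C)$, when these exist.

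A \emph{block} consists of a number $\alpha$, an integer $N\ge0$, and bent spans
\[
(\alpha+\half,t_1)\prec(\alpha+\tfrac32,t_2)\prec\dots\prec(\alpha+N-\half,t_N).
\]
If $N=0$, the block is \emph{trivial} and $\alpha$ may be any complex number. Otherwise $\alpha$ is real. The \emph{points} of the block are $\alpha,\alpha+1,\dots,\alpha+N$, and its \emph{base} is $[\alpha,\alpha+N]$.

\begin{definition}\label{def-diagram}
A \emph{diagram} consists of a coset $\Lambda$, disjoint corridors $C\subset\Lambda$ with $\sum p_C=p$, and a finite multiset of blocks. Let $\cU$ be the union of the corridors and $A$ the set of their inner bonds. The maximal intervals of $\cU$ are the \emph{segments}, and those of $\Lambda\setminus\cU$ are the \emph{gaps}. The \emph{defects} are the gaps and the bases of the blocks, counted with multiplicity. The \emph{pieces} are the nontrivial blocks and the corridors with more than one cell. The diagram is \emph{unitary} if the following hold.
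\begin{itemize}
\item[(D1)] There are exactly two defects. Either they are conjugate non-real numbers, or they lie in the same connected component of $\R\setminus A$.
\item[(D2)] The nontrivial blocks have disjoint bases. Of any two pieces, one has a last span $(s,t)$ and the other a first span $(s',t')$ with $(s,t)\prec(s',t')$.
\item[(D3)] If a bond $v$ is adjacent to two different corridors, and one of them has an end $t$ with $|t-v|<q/2$, then $v$ is a point of some block.
\end{itemize}
\end{definition}

\begin{example}
(a) Let $p=q=1$. There is one corridor. If it is $\Lambda$, there are two trivial blocks, which are non-real and conjugate or lie between the same two consecutive bonds. These are the principal and complementary series. If it is $\{r,r+1,\dots\}$, there is one trivial block $\alpha<r+\half$. These diagrams and their mirror images give the lowest and highest weight modules. A finite corridor leaves two gaps, so by (D1) it is a single cell, and we get the characters.

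(b) Let $N=p-2q\ge0$ and $\Lambda=\Z$. Take the corridors $\{1\},\dots,\{N\}$, the corridor $C=\Z_{\le0}$ with $T_C=C-q/2$, and the corridor $C'=\Z_{>N}$ with $T_{C'}=C'+q/2$. Any two blocks with bases in $(-\half,N+\frac32)$ that satisfy (D2) with respect to each other complete this to a unitary diagram. Translating the blocks gives families of unitary modules with two continuous parameters.
\end{example}

\subsection{Patterns and their tableaux}\label{ss-patterns}
A \emph{configuration} of a diagram is a pair $(\mu,F)$ of the following kind. The set $\mu=\{\mu_1>\dots>\mu_p\}$ has $p_C$ elements in each corridor $C$. Its elements are the \emph{particles}, and the cells of $\cU\setminus\mu$ are the \emph{holes}. The family $F$ consists of one path for each span of each block and, for each corridor $C$, of paths joining $C\setminus\mu$ bijectively to $T_C$. We require that $\gamma_q=\gamma_0-q/2$ for $\gamma_0\gg0$, and that $\gamma_q=\gamma_0+q/2$ for $\gamma_0\ll0$.

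For a segment $I$, a block $B$ and $0\le j\le q$ put
\[
I^{(j)}=\{x+i-\tfrac j2:\ x\in I,\ 0\le i\le j\},\qquad B^{(j)}=\{\alpha+\tfrac{1-j}2+i:\ 0\le i<N+j\},
\]
where $i$ is an integer. We define \emph{row $p+j$} of a configuration as the multiset union
\begin{equation}\label{rows}
\bigsqcup_X\ \bigl(X^{(j)}\setminus\{\gamma_j:\gamma\text{ is a path of }X\}\bigr)
\end{equation}
over all segments and blocks $X$. Row $p$ is $\mu$. A block contributes $j$ entries, and we denote its entry in row $p+1$ by $y_B$. A segment with $m$ particles contributes $m+j$, $m$ or $m-j$ entries, according as it is finite, a half-line or all of $\Lambda$. So if there are $d$ defects, then
\begin{equation}\label{count}
\text{row $p+j$ has $p+j(d-1)$ entries.}
\end{equation}
The polynomials $b_j(u)=\prod_{x\in X^{(j)}}(u-x)$ satisfy $b_{j+1}(u)b_{j-1}(u)=b_j(u-\half)b_j(u+\half)$. The same is true for an infinite segment once it is cut off along distant straight paths. Hence the rows \eqref{rows} satisfy
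\begin{equation}\label{psiF}
\psi_{p+j}=\psi_j^F,\qquad 0<j<q.
\end{equation}

\begin{lemma}\label{lem-sign}
Let $v\in A$ be adjacent to the particle $\mu_i$ and occupied at level $1$ by a path of a corridor. Let $g(v)$ be the number of gaps to the right of $v$. Then $(-1)^{i-1}a_{p+1}(v)$ is a positive multiple of $(-1)^{g(v)}\prod_B(v-y_B)$.
\end{lemma}

\begin{proof}
Exchanging the particle with the hole across $v$ does not change row $p+1$, so let $\mu_i=v+\half$. Consider the part of its segment to the right of $v$, and suppose that it contains $m$ particles. It contributes $m$ entries greater than $v$ if it is finite, and $m-1$ if not. A further segment with $m$ particles contributes $m+1$ entries if it is finite, and $m$ if not. The total is $i-1+g(v)$, and no segment contributes $v$ itself.
\end{proof}

Now let $D$ be unitary. Rows $k-1$ and $k$ \emph{interlace} if their entries can be numbered so that all $l_{ki}-l_{k-1,i}$ and $l_{k-1,i}-l_{k,i+1}$ lie in $\half+\Z_{\ge0}$. A \emph{pattern} of $D$ is a configuration $(\mu,F)$ together with an interlacing triangle of rows $1,\dots,p$ whose top row is $\mu$. By \eqref{count}, the rows of a pattern form a tableau. We let $\mathcal T(D)$ be the set of these tableaux.

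For a pattern $P$ let $\Omega_k$ be row $k$ if $k\le p$, and the set of real numbers not occupied at level $k-p$ if $p<k<n$. These sets determine $P$. Let $\sigma=(k,v)$. If a pattern arises from $P$ by replacing $v-\half\in\Omega_k$ with $v+\half\notin\Omega_k$, we denote it by $P+\sigma$ and say that the two differ by a \emph{flip} at $\sigma$. For $k>p$ a flip turns a right corner at $v+\half$ into a left corner at $v-\half$. For $k=p$ it exchanges a particle with the start of a path of the same corridor that has $\gamma_1=v$. If $P$ has tableau $L$, then $P+\sigma$ has tableau $L+\sigma$.

\begin{lemma}\label{lem-conn}
Let $D$ be a unitary diagram.
\begin{itemize}
\item[(i)] Patterns exist, and for each $v\in A$ some pattern admits a flip at $(p,v)$.
\item[(ii)] Any two patterns are joined by flips. If they have the same row $n-1$, no flips in that row are needed. Different patterns have different tableaux.
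\end{itemize}
\end{lemma}

\begin{proof}
The triangles with a given top row are connected by flips. Two top rows that differ by a unit shift of one entry interlace a common row $p-1$. So it suffices to consider configurations.

(i) Let $C$ be a corridor with more than one cell. Put $m=p_C$, and list its ends in increasing order as $t_i$. The hole matched with $t_i$ is $o+i+\nu_i$, where $o$ is a constant and $\nu_i\in[0,m]$ is the number of particles to its left. It can be joined to $t_i$ if and only if $d_i-q\le\nu_i\le d_i$, where $d_i=t_i+q/2-o-i$.

By (C1), $0\le d_{i+1}-d_i\le q-1$. Moreover, $1\le d_i\le q$ for the first index, and $m\le d_i\le m+q-1$ for the last one. If there is no first index, then $d_i=q$ for $i\ll0$. If there is no last index, then $d_i=m$ for $i\gg0$. So $1\le d_i\le m+q-1$ for all $i$.

It follows that a given $\nu_i$ can take every value from $\max(0,d_i-q)$ to $\min(m,d_i)$: use the minimal values for smaller indices and the maximal values for larger ones. Since $\max(0,d_{i+1}-q)+1\le\min(m,d_i)$, the ranges of two consecutive holes have a common cell. The extreme holes reach the extreme cells of $C$. So every inner bond lies inside the range of some hole. By (D2), the spans of each class are totally ordered, and Lemma \ref{lem-paths}(i) supplies the required configurations.

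(ii) Match the paths of two configurations by their ends. They differ in finitely many places, and their pointwise minimum is a configuration. So we may assume $\gamma\ge\gamma'$ for all matched paths. In some class take the first $\gamma$ with $\gamma\ne\gamma'$. Among the levels with $\gamma_j>\gamma_j'$ take one where $\gamma_j$ is maximal. Decreasing this $\gamma_j$ by $1$ is a flip, and we conclude by induction. We have used only levels at which the configurations differ. Finally, a flip changes the multiplicities in row $k$ and the indicator function of $\Omega_k$ by the same amounts. So two patterns have the same row $k$ if and only if they have the same $\Omega_k$.
\end{proof}

\section{The modules $V(D)$}

The following facts are immediate from the interlacing inequalities.

\begin{lemma}\label{lem-phi}
Suppose that rows $k-1$ and $k$ interlace, and put $\varphi=\psi_k/a_{k+1}$. The poles of $\varphi$ are simple and lie among the numbers $l_{ki}\pm\half$. If both $v\pm\half$ are in row $k$, then $v$ is a pole. If only one of them, $l_{ki}$, is in row $k$, then $v$ is a pole if and only if it is not in row $k-1$, that is, if and only if moving $l_{ki}$ across $v$ preserves the interlacing. In that case $\Res_v\varphi$ has the sign of $(-1)^i(l_{ki}-v)$.
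\end{lemma}

For the rest of this section $D$ is a unitary diagram.

\begin{lemma}\label{lem-poles}
Let $P$ be a pattern of $D$. The poles of $\psi_k^P$ are simple. They are exactly the $v$ for which $P+(k,v)$ or $P-(k,v)$ exists, and $\eta_k\Res_v\psi_k^P$ is negative in the first case and positive in the second.
\end{lemma}

\begin{proof}
Let $k\le p$ and $v=l_{ki}\pm\half$. By Lemma \ref{lem-phi} it suffices to show that $\eta_k(-1)^ia_{k+1}(v)>0$ if the part of $P$ above row $k$ allows $l_{ki}$ to cross $v$, and that $a_{k+1}(v)=0$ otherwise. For $k<p$ this follows from interlacing.

Let $k=p$. If no path of a corridor occupies $v$ at level $1$, then there is no flip and $v$ is in row $p+1$. Suppose that such a path exists. If $v\notin A$, then there is no flip, and $v$ is a point of a block $B$ by (D3). No path of $B$ can occupy $v$, so $y_B=v$. If $v\in A$, the flip is allowed, and $(-1)^{i-1}a_{p+1}(v)>0$ by Lemma \ref{lem-sign} and (D1).

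Let $k=p+j$ with $j>0$, and use \eqref{psiF}. A pole at $v$ can come only from a right corner at $(j,v+\half)$ or a left corner at $(j,v-\half)$. These exclude each other, since both paths would occupy $v$ at level $j+1$. Consider a right corner of a path $\gamma$; the other case is symmetric. Its factor has residue $-1$ at $v$. The flip is impossible exactly when another path occupies $v-\half$ at level $j$. That path then has a right corner there, and its factor cancels the pole. Every other corner $(j,c)$ has $|c-v|>\half$. This is clear in the class of $\gamma$. By (D2), a path of another class stays on one side of all paths with the span of $\gamma$, so it holds for the other classes too. Hence $\chi_c(v)>0$ for all these corners.
\end{proof}

Let $V(D)$ be the space with orthonormal basis $\xi_P$, where $P$ runs over the patterns. By Lemma \ref{lem-conn} this basis is also indexed by $\mathcal T(D)$. The proof below checks the relations site by site, as is customary for modules with simple spectrum, cf.\ \cite{Y}.

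\begin{theorem}\label{thm-exist}
The formulas \eqref{action}, with $E_{11}$ acting by the entry of row $1$, make $V(D)$ a $\gl_p$-admissible module with all the properties in part {\rm(ii)} of the Main Theorem.
\end{theorem}

\begin{proof}
For $\sigma=(k,v)$ put $e_\sigma\xi_P=|\Res_v\psi_k^P|^{1/2}\xi_{P+\sigma}$ if $P+\sigma$ exists, and $e_\sigma\xi_P=0$ otherwise. Put $f_\sigma=\eta_ke_\sigma^*$. Then $e_\sigma^2=0$. By \eqref{shift}, a flip at $\sigma$ multiplies $\Res_v\psi_k$ by $-1$. So Lemma \ref{lem-poles} gives
\begin{equation}\label{ef}
[e_\sigma,f_\sigma]\,\xi_P=(\Res_v\psi_k^P)\,\xi_P.
\end{equation}

\emph{Step 1.} Let $\tau=(l,w)\ne\sigma$ and $c=c_{kl}$. We claim that $[e_\sigma,f_\tau]=0$, that $[e_\sigma,e_\tau]=0$ if $c=0$, and that
\begin{equation}\label{exch}
(v-w-c/2)\,e_\sigma e_\tau=(v-w+c/2)\,e_\tau e_\sigma.
\end{equation}

First let $c=0$ or $v-w\ne\pm c/2$. Put $\kappa=\frac{v-w+c/2}{v-w-c/2}$, with $\kappa=1$ if $c=0$. By \eqref{shift}, a flip at $\tau$ does not change the order of $\psi_k$ at $v$. So it does not affect the existence of a flip at $\sigma$. It cannot reverse the direction of that flip either, because it does not change the membership in $\Omega_k$ of both $v\pm\half$. The same holds with $\sigma$ and $\tau$ exchanged. Thus, if two adjacent sides of a square $P$, $P+\sigma$, $P+\tau$, $P+\sigma+\tau$ exist, then the whole square exists. Passing from $P$ to $P+\tau$ multiplies $\Res_v\psi_k$ by $\kappa$, and $\kappa>0$ by Lemma \ref{lem-poles}. Passing from $P$ to $P+\sigma$ multiplies $\Res_w\psi_l$ by $\kappa^{-1}$. Hence $e_\sigma e_\tau=\kappa e_\tau e_\sigma$ and $e_\sigma f_\tau=f_\tau e_\sigma$.

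Now let $v-w=c/2\ne0$; the remaining case follows by exchanging $\sigma$ and $\tau$ and taking adjoints. Adding $\tau$ lowers the order of $\psi_k$ at $v$, and subtracting $\sigma$ lowers the order of $\psi_l$ at $w$. All poles are simple. So $P$ has no flip at $\sigma$ if $P+\tau$ exists, and no flip at $\tau$ if $P-\sigma$ exists. Thus $e_\sigma f_\tau=f_\tau e_\sigma=e_\tau e_\sigma=0$, and the claim follows.

\emph{Step 2.} Let $|k-l|=1$, and put $X=e_{(k,w+x)}$, $Y=e_{(k,w+y)}$, $Z=e_{(l,w)}$. We claim that
\[
\Sigma=[X,[Y,Z]]+[Y,[X,Z]]=0.
\]
By \eqref{exch} and $e_\sigma^2=0$,
\[
\{X,Y\}=(x-y)[X,Y],\qquad \{X,Z\}=-2x[X,Z],\qquad \{Y,Z\}=-2y[Y,Z].
\]
Substituting these in the identity $[X,\{Y,Z\}]+[Y,\{X,Z\}]+[Z,\{X,Y\}]=0$, we get $(x+y)\Sigma=0$. So assume $y=-x$. If $x\ne\pm\half$, put $\kappa=\frac{2x-1}{2x+1}$. Then $XZ=\kappa ZX$, $ZY=\kappa YZ$ and $YX=\kappa XY$, whence $\Sigma=(2(1+\kappa)-2\kappa-2)ZXY=0$.

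By symmetry, it remains to treat $x=\half$, $y=-\half$. Then $YX=XZ=ZY=0$, so $\Sigma=XYZ-2YZX+ZXY$. Suppose that one of these three monomials is nonzero on some $\xi_P$. After the first of its three flips, there is a pole at the site of that flip. By \eqref{shift}, the other two flips together multiply its residue by $-1$, $2$ and $\half$, respectively. By Lemma \ref{lem-poles}, in the final pattern the first flip can be repeated in the case $XYZ$, and undone in the other two cases. The former is impossible because $w+\half\in\Omega_l$. The latter is impossible because $w\in\Omega_k$ in the case $YZX$, and $w\notin\Omega_k$ in the case $ZXY$. Hence $\Sigma=0$.

\emph{Step 3.} Put $\tilde x^+_{k,r}=\sum_vv^re_{(k,v)}$ and $\tilde x^-_{k,r}=\sum_vv^rf_{(k,v)}$. Let $\tilde h_{k,r}$ act on $\xi_P$ by the coefficients of $\psi_k^P$. These operators satisfy \eqref{Y1} by \eqref{shift}, and \eqref{Y2} by \eqref{ef} and Step 1. Steps 1 and 2 and their adjoints give the Serre relations for the $\tilde x^\pm_{k,0}$. So $V(D)$ is an $\ssl_n$-module, and the given operator $E_{11}$ extends the action to $\gl_n$.

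In $U(\gl_2)$ we have
\[
\psi_1(u)=1+\frac{E_{12}E_{21}}{u-E_{11}+\half}-\frac{E_{21}E_{12}}{u-E_{11}-\half}.
\]
Comparing with \eqref{ef}, we see that $h_{1,r}$ acts as $\tilde h_{1,r}$. By \eqref{Y4} and \eqref{Y2}, all $x^\pm_{k,r}$ and $h_{k,r}$ are determined by $h_{1,1}$ and the $x^\pm_{k,0}$. Hence $h_{k,r}$ acts as $\tilde h_{k,r}$ for all $k$ and $r$. Since $a_1$ and the $\psi_k$ determine all $a_k$, the algebra $\Gamma$ acts on $\xi_P$ by the tableau of $P$.

The finitely many patterns with a given $\mu$ span a $\gl_p$-isotypic component, and it is stable under $\gl_p\oplus\gl_q$. So $V(D)$ is unitary and $\gl_p$-admissible. Its irreducibility and the branching law follow from Lemma \ref{lem-conn}(ii). The summands of the restriction have distinct central characters.
\end{proof}

\section{Classification of unitary modules with Gelfand-Tsetlin bases}

Let $V$ be an irreducible $\gl_p$-admissible unitary module. The algebra $\Gamma$ preserves the $\gl_p$-isotypic components, so Proposition \ref{prop-local} and Theorem \ref{thm-unique} apply. We will construct a unitary diagram from $V$.

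\subsection{The rows above row $p$}
The rows $p,\dots,n$ of a tableau of $V$ form a \emph{state}, and we say that this state lies \emph{over} its row $p$, denoted $\mu$. By the Gelfand-Tsetlin theorem for $\gl_p$, the entries of $\mu$ are distinct, and every interlacing triangle with top row $\mu$ completes the state to a tableau of $V$. By Theorem \ref{thm-unique}, all the rows $\mu$ lie in one coset $\Lambda\subset\R$.

\begin{lemma}\label{lem-states}
For each $\mu$ there are a finite set $S_\mu$ of real bent spans, totally ordered within each class, and a bijection between the states over $\mu$ and the families $F$ with set of spans $S_\mu$, such that the following hold.
\begin{itemize}
\item[(i)] $\psi_{p+j}=\psi_j^F$ for $0<j<q$.
\item[(ii)] The polynomial $Q_\mu(u)=a_{p+1}(u)\prod_{\gamma\in F}(u-\gamma_1)$ depends only on $\mu$.
\item[(iii)] If one family arises from another by changing a single $\gamma_j$ from $v+\half$ to $v-\half$, then this change is a move $L\to L+(p+j,v)$ of $V$.
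\end{itemize}
\end{lemma}

\begin{proof}
We start with an observation. Let $\rho_0,\dots,\rho_q$ be ratios of monic polynomials with $\rho_0=\rho_q=1$ and $\rho_{j+1}(u)\rho_{j-1}(u)=\rho_j(u-\half)\rho_j(u+\half)$ for $0<j<q$. Then all $\rho_j=1$. Otherwise, among all their zeros and poles take $c$ with maximal real part, say for $\rho_j$. Then only the right side of the $j$-th equation has a zero or a pole at $c+\half$.

Hence the $\psi_{p+j}$, $0<j<q$, separate the states over $\mu$. Fix a triangle with top row $\mu$, and let $W$ be the sum of the $V_L$ with these first $p$ rows. It is a finite-dimensional $Y(\ssl_q)$-module through the generators with $k>p$. A reduced sequence of moves between two of its tableaux uses only rows above row $p$, so $W$ is irreducible. Theorem \ref{thm-NT} and Lemma \ref{lem-paths}(ii) give $S_\mu$, the bijection and (i). (For $q=1$ there is one state and $S_\mu=\emptyset$.)

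By the observation again, each polynomial $a_{p+j}(u)\prod_{\gamma\in F}(u-\gamma_j)$ is the same for all states over $\mu$. This gives (ii), and shows that the tableaux in (iii) differ by the site $(p+j,v)$. A reduced sequence between them consists of one move, which gives (iii). Moves occur only at real $v$, so the spans are real.
\end{proof}

\subsection{Moves in row $p$}

\begin{lemma}\label{lem-rowp}
Consider a state over $\mu$ and a bond $v=\mu_i\pm\half$. Some tableau with this state admits a move at $(p,v)$ if and only if $a_{p+1}(v)\ne0$. In that case the other cell adjacent to $v$ is not in $\mu$, and $(-1)^{i-1}a_{p+1}(v)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-phi}, $\psi_p/a_{p+1}$ has at most a simple pole at $v$, and it has a pole for a suitable row $p-1$. Now apply Proposition \ref{prop-local}(ii) and the sign in Lemma \ref{lem-phi}, and recall that row $p$ has no repeated entries.
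\end{proof}

We say that there is a \emph{step} $\mu\to\mu'$ at $v$ if some states over $\mu$ and $\mu'$ are related by a move at $(p,v)$. Any two rows $\mu$ are joined by steps. Suppose that $v$ is adjacent to an element of $\mu$. By Lemmas \ref{lem-rowp}, \ref{lem-states}(ii) and \ref{lem-paths}(i), there is a step from $\mu$ at $v$ if and only if
\begin{equation}\label{crit}
\ord_vQ_\mu=\begin{cases}1&\text{if a span of $S_\mu$ starts at $v-\half$ or $v+\half$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem-step}
Let $\mu\to\mu'$ be a step that replaces $v-\half$ by $v+\half$. Then there are states over $\mu$ and $\mu'$, related by a move and with families $F$ and $F'$, and paths
\[
\gamma=(v+\half,v,\gamma_2,\dots,\gamma_q),\qquad\gamma'=(v-\half,v,\gamma_2,\dots,\gamma_q)
\]
with the following properties. We have $\gamma\in F$ if $\gamma$ is bent, and $\gamma'\in F'$ if $\gamma'$ is bent. Moreover, $F\setminus\{\gamma\}=F'\setminus\{\gamma'\}$, and no path of this set starts at $v\pm\half$.
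\end{lemma}

\begin{proof}
For $q=1$ the families are empty and there is nothing to prove. Let $q\ge2$. The move multiplies $\psi_{p+1}$ by $\chi_v$ and fixes $\psi_k$ for $k>p+1$.

Suppose that $v-\half$ is a start in $S_\mu$, or that $v+\half$ is not. Let $F$ consist of the rightmost paths. By \eqref{crit}, its state has $a_{p+1}(v)\ne0$, so it admits the move. The corners of the resulting family $F'$ are those of $F$, which are all right corners, and one more right corner at $(1,v)$. A bent path without left corners has just one corner and is determined by it. So $F'=F\sqcup\{\gamma'\}$, where $\gamma'$ has its only corner at $(1,v)$, and the corresponding $\gamma$ is straight. Since $\gamma'$ starts at $v-\half$, no path of $F$ does. By our assumption, no path of $F$ starts at $v+\half$ either. So the lemma holds in this case.

The mirror argument applies if $v+\half$ is a start in $S_{\mu'}$, or if $v-\half$ is not. In the remaining case, $v+\half$ is the only start next to $v$ in $S_\mu$. Let $F$ consist of the leftmost paths, and let $\gamma\in F$ start at $v+\half$. Then $\gamma_1=v$, so the state admits the move. Replacing $\gamma$ by $\gamma'$ gives a family with the same functions $\psi_j$ as $F'$, and Lemma \ref{lem-paths}(ii) finishes the proof.
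\end{proof}

By \eqref{crit} and Lemma \ref{lem-step}, steps are \emph{local}. The existence and the effect of a step at $v$ depend only on $\ord_vQ_\mu$, on $\mu\cap\{v\pm\half\}$ and on the spans that start at $v\pm\half$. The step changes nothing else in $\mu$, $S_\mu$ and $Q_\mu$.

Let $\cU$ be the union of all the rows $\mu$, and let $A$ be the set of bonds at which steps occur. Cut $\cU$ into intervals $C$ at all bonds not in $A$. We call these intervals corridors; their ends are defined below. The number $p_C=\#(\mu\cap C)\ge1$ does not depend on $\mu$. We speak of particles and holes as in \S\ref{ss-patterns}.

\begin{lemma}\label{lem-straight}
Let $x$ be a hole of $\mu$ which is not a start in $S_\mu$. Let $M$ be the set of rows that can be reached from $\mu$ without steps at $x\pm\half$. Then exactly one of the bonds $x\pm\half$ admits a step from some row of $M$.
\end{lemma}

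\begin{proof}
At least one does, since $x$ belongs to some row. Suppose that both do. By locality, $x$ is not a start for any row of $M$, and the steps to the left of $x-\half$ are independent of those to the right of $x+\half$. So a single row $\nu\in M$ admits both steps. It contains $x\pm1$. By Lemma \ref{lem-step}, $x+1$ is not a start in $S_\nu$, so $Q_\nu(x+\half)\ne0$ by \eqref{crit}. After the step at $x-\half$ the row contains $x$ and $x+1$, while $a_{p+1}(x+\half)\ne0$. This contradicts Lemma \ref{lem-rowp}.
\end{proof}

To a hole as in Lemma \ref{lem-straight} we attach the straight path that starts at $x$ and passes through the distinguished bond at level $1$. For a state with family $F$, let $\widehat F$ consist of $F$ and all these straight paths. Every hole is now the start of exactly one path.

By Lemma \ref{lem-step}, a step moves one hole, keeps its end, and leaves all other spans unchanged. So in each corridor $C$ the sequence of the ends of the holes does not depend on $\mu$. Let $T_C$ be the set of these ends. The spans of $S_\mu$ that do not start at holes are also independent of $\mu$, and we call them \emph{fixed}. No fixed span starts in a corridor with more than one cell, because each cell of such a corridor is a hole for some $\mu$.

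By Lemmas \ref{lem-states}(ii) and \ref{lem-step}, the function
\begin{equation}\label{m}
m(z)=\ord_za_{p+1}+\#\{\gamma\in\widehat F:\gamma_1=z\},\qquad z\in\C,
\end{equation}
is the same for all states of $V$. The states in Lemma \ref{lem-step} show that $m(v)=1$ for $v\in A$. With Lemma \ref{lem-rowp} we obtain the following rule.
\begin{itemize}
\item[(R)] If $v\in A$ lies between a particle and a hole with end $t$, then there is a step at $v$ if and only if $|t-v|<q/2$.
\end{itemize}
In particular, the sets $\mu\cap C$ for different corridors vary independently.

\begin{lemma}\label{lem-order}
The spans of $\widehat F$ in each class are totally ordered by $\prec$, and $\widehat F$ is a family. Each pair $(C,T_C)$ satisfies {\rm(C1)} and {\rm(C2)}, with the number $p_C$ defined above.
\end{lemma}

\begin{proof}
Let $(s,t)$ and $(s',t')$ be spans of one class with $s<s'$. We must show that $t<t'$. Steps preserve the ends and the order of the starts, so we may choose $\mu$ freely. If both spans are bent, Lemma \ref{lem-states} applies.

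Suppose that the spans do not belong to holes of the same corridor. If $q\ge2$, then at least one of the paths $\gamma,\gamma'$ in Lemma \ref{lem-step} is bent. Every hole moves in some step, so it is bent for some $\mu$. By independence we can make both spans bent at once. If $q=1$, there are no fixed spans, and the end of a hole is an inner bond of its corridor. So again $t<t'$.

Now consider two consecutive holes of one corridor, and suppose $t\ge t'$. Then $s<t+q/2$ or $s'>t'-q/2$. So by (R), as long as $s'-s\ge2$, one of the holes can be moved towards the other. We reach $s'=s+1$. Then $t>s-q/2$ and $t'<s'+q/2$, so each of the two paths passes through $v=s+\half$ if it is straight. They are not both bent. Hence both occupy $v$ at level $1$ in some state. This contradicts $m(v)=1$.

The difference between a straight path and any other path is monotone in $j$. So the ordering of the spans implies that $\widehat F$ is a family. Condition (C1) follows from (R), since every inner bond is crossed and every hole moves. A hole far to the right has a straight path and no particle on its right, so this path goes to the left. The symmetric statement holds far to the left. This gives (C2).
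\end{proof}

\subsection{The diagram of $V$}

\begin{theorem}\label{thm-exhaust}
There is a unique unitary diagram $D$ with $V\simeq V(D)$.
\end{theorem}

\begin{proof}
Split the fixed spans into maximal groups with starts $s,s+1,s+2,\dots$. These groups will be the nontrivial blocks. No two of them have a common point, and none of their points is in $A$. Let $m_1$ be the indicator function of the bonds adjacent to $\cU$, and $m_2$ that of the points of these blocks.

We claim that $m\ge m_1+m_2$. On $A$ both sides equal $1$. A point of a block is occupied at level $1$ in some state over any given $\mu$, which settles the case $m_1(z)=0$. If $m_1(z)=1$ and $z\notin A$, choose $\mu$ with a particle next to $z$. By Lemma \ref{lem-rowp}, $a_{p+1}(z)=0$ for all states over $\mu$, and the claim follows from \eqref{m}.

Place $m(z)-m_1(z)-m_2(z)$ trivial blocks at each $z\in\C$. By \eqref{m}, row $p+1$ of every state is then given by \eqref{rows}. In particular there are finitely many blocks. So we have a diagram $D$, and every state gives a configuration $(\mu,\widehat F)$ of $D$. We check that $D$ is unitary.

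\emph{Condition} (D1). By \eqref{count} there are two defects. Since $a_{p+1}$ is real, they are either conjugate non-real numbers or both real. Assume the latter, and let $v\in A$. By Lemmas \ref{lem-rowp} and \ref{lem-sign},
\begin{equation}\label{positive}
(-1)^{g(v)}\prod_B(v-y_B)>0
\end{equation}
for every state that admits a move at $(p,v)$. The bond $v$ is not a point of a block, so it is not in the base of a trivial block or of a block of class $\Lambda$. Let $s$ be a start in a block $B$ of another class. By Lemma \ref{lem-paths}(i) there are two states admitting the move in which $y_B$ equals $s-\half$ and $s+\half$, respectively, and the other factors of \eqref{positive} agree. Hence $|v-s|>\half$. So no base meets $A$. Now \eqref{positive} says that an even number of defects lie to the right of each $v\in A$, which is (D1).

\emph{Condition} (D2). For two pieces of the same class this follows from Lemma \ref{lem-order}. Consider two bent spans $(s,t)$, $(s',t')$ of different classes in some $S_\mu$. For $0<j<q$ let $J_j=[\gamma_j^-,\gamma_j^+]$ and $J_j'$ be the intervals between their leftmost and rightmost paths. These have length at least $1$.

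Suppose that $J_j$ meets $J'_j$. Then Lemmas \ref{lem-paths}(i) and \ref{lem-states}(iii) give moves $L\to L+\sigma$ and $L\to L+\tau$, one in each class, with $\sigma=(p+j,v)$, $\tau=(p+j,w)$ and $|v-w|<1$. Also $L+\tau\to L+\tau+\sigma$ is a move. So $\Res_v\psi_{p+j}$ is negative at both $L$ and $L+\tau$. But by \eqref{shift} the ratio of these residues is $\frac{v-w+1}{v-w-1}<0$, a contradiction.

Thus $J_j\cap J_j'=\emptyset$. For $j=1$ this shows that the nontrivial blocks have disjoint bases. Say $s<s'$. The end points of the intervals move by $\half$ from one level to the next, so $J_j$ lies to the left of $J_j'$ for all $j$. Take the level $j$ of the corner of $\gamma^+$. There
\[
s+\tfrac j2=t+\tfrac{q-j}2<\max\bigl(s'-\tfrac j2,\ t'-\tfrac{q-j}2\bigr),
\]
so $(s,t)\prec(s',t')$.

Now take two pieces of different classes. The bases of the nontrivial blocks are disjoint and avoid $A$, so all starts of one piece are smaller than all starts of the other. Let $(s,t)$ be the last span of the former and $(s',t')$ the first span of the latter. They occur together for some $\mu$. If both are bent, we are done. Otherwise one of them is a straight span of a corridor, and by (C1) we have $t'=s'+q/2$ or $t=s-q/2$. Since $s<s'$, we again get $(s,t)\prec(s',t')$.

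\emph{Condition} (D3). Let $v$ be adjacent to corridors $C$ and $C'$, and let $C$ have an end at distance less than $q/2$ from $v$. By (C1), the extreme end of $C$ on the side of $v$ has this property. By independence we can choose $\mu$ with a hole of $C$ and a particle of $C'$ next to $v$. In some state over $\mu$ the path of this hole occupies $v$ at level $1$, while $a_{p+1}(v)=0$ by Lemma \ref{lem-rowp}. So $m(v)\ge2$, and $v$ is a point of a block.

Thus $D$ is unitary. A state and its configuration have the same rows $p$ and $p+1$. By \eqref{psiF} and Lemma \ref{lem-states}(i), they have the same higher rows as well. So $V$ and $V(D)$ have a common tableau, and $V\simeq V(D)$ by Theorem \ref{thm-unique}.

For uniqueness, apply the construction of this section to $V(D')$, where $D'$ is any unitary diagram. By Lemma \ref{lem-conn}(i) it returns the sets $\cU$ and $A$ of $D'$. By Lemma \ref{lem-paths}(ii) it returns the bent paths of each configuration. It also returns the straight ones, since a hole with a straight path $\gamma$ can move only across $\gamma_1$. So it returns the corridors with their ends. The nontrivial blocks of $D'$ have disjoint bases, so they are the maximal groups of fixed spans. The trivial blocks are then determined by row $p+1$. Hence the construction returns $D'$.
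\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (ii) is Theorem \ref{thm-exist}. Each of the first two conditions in (i) provides an eigenvector for the center of $U(\gl_{n-1})$, and so implies the third by Proposition \ref{prop-adm}. The third implies the first two by Theorems \ref{thm-exhaust} and \ref{thm-exist}. These two theorems also give (iii).
\end{proof}

\begin{remark}
One may define Gelfand-Tsetlin bases for any chain of subgroups $U(p',q')$ of $U(p,q)$, that is, for any ordering of the signs $\varepsilon_i$. The largest proper member of such a chain is $U(p,q-1)$ or $U(p-1,q)$. By Proposition \ref{prop-adm}, an irreducible unitary module with such a basis is $\gl_p$-admissible or $\gl_q$-admissible. So it appears in our list, possibly after $p$ and $q$ are exchanged.
\end{remark}

\end{document}
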